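# A short proof of the minimax bounds for quadratic Fourier functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singh, Sriperumbudur and Póczos gave upper and lower bounds on the minimax risk of estimating weighted Fourier inner products of densities over an ellipsoid. We prove both bounds from first principles, in about half a page each. The upper bound has one term fewer than the original. The lower bound is a single finite-sample inequality containing both original cases, and its proof uses neither hypothesis tests nor total variation. The same argument also gives sharp lower bounds for rough classes, including the logarithmic case that they left open.

## 1. Introduction

### Setting

Let $\psi_z(x)=e^{2\pi i z\cdot x}$, $z\in\mathbb Z^D$, be the Fourier basis on the torus $[0,1)^D$, and write $f_z=\int f\overline{\psi_z}$. All densities are square integrable. For positive weights $a=(a_z)$, put
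$$\langle p,q\rangle_a=\sum_z \frac{p_z\overline{q_z}}{a_z^2},\qquad \|p\|_a^2=\langle p,p\rangle_a .$$
Let $b$ be a second family of weights such that $\|p\|_b<\infty$ implies $\|p\|_a<\infty$. Fix $\rho>0$ and let
$$\mathcal E=\Big\{\text{densities } p:\ \sum_{z\ne0}|p_z|^2/b_z^2\le\rho^2\Big\}.$$
Since $p_0=1$, the unit ball $\{\|p\|_b\le1\}$ is the case $\rho^2=1-b_0^{-2}$. If the zero frequency is omitted from the norm, it is the case $\rho=1$.

We observe independent samples $X_1,\dots,X_n\sim p$ and $Y_1,\dots,Y_n\sim q$. Define
$$M_n=\inf_T\sup_{p,q\in\mathcal E}E\,|T(X,Y)-\langle p,q\rangle_a|^2,\qquad 
M_n^\circ=\inf_T\sup_{p\in\mathcal E}E\,\big|T(X)-\|p\|_a^2\big|^2 .$$
Taking $q=p$ shows that $M_{2n}^\circ\le M_n$. So it suffices to bound $M_n$ from above and $M_n^\circ$ from below. For a finite set $Z$ of frequencies, the estimator is
$$\hat S_Z=\sum_{z\in Z}\frac{\hat p_z\overline{\hat q_z}}{a_z^2},\qquad 
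\hat p_z=\frac1n\sum_i\overline{\psi_z(X_i)},\qquad \hat q_z=\frac1n\sum_j\overline{\psi_z(Y_j)} .$$
Finally, put
$$Z_\zeta=\{z:\|z\|_\infty\le\zeta\},\qquad A_\zeta=\sum_{z\in Z_\zeta}a_z^{-2},\qquad B_\zeta=\sum_{z\in Z_\zeta}b_z^{-2}.$$
Constants in $\lesssim$ and $\asymp$ do not depend on $n$ or $\zeta$.

### Previous results

For polynomial weights the rates go back to Bickel and Ritov [1] and, in the Gaussian model, to Donoho and Nussbaum [5]. Singh, Du and Póczos [11] analysed $\hat S_Z$ for Sobolev weights.

The result for general weights is due to Singh, Sriperumbudur and Póczos [12], cited below as SSP. It consists of an upper bound (their Theorem 3) and a lower bound (their Theorem 5). Under matching conditions on the weights, these give
$$M_n\asymp\max\{A_\zeta^2/B_\zeta^2,\ 1/n\},\qquad\text{where } B_\zeta^2\asymp\zeta^Dn^2. \tag{1}$$
Their upper bound applies the Efron–Stein inequality, expands the result into four double sums, and estimates three of them separately. Their lower bound uses Le Cam's lemma and a combinatorial expansion of a mixture likelihood, which is bounded term by term in total variation. It treats two smoothness regimes separately and quotes the $1/n$ bound from the literature.

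I know of no other proof of these two theorems. The closest later work is by Schluttenhofer and Johannes [10], on deconvolution on the circle with general weights. Their U-statistic variance bound requires a bounded density, which SSP do not assume. Their lower bound has three stages: a $\chi^2$ bound for a testing problem, a reduction from estimation to testing, and a separate argument for the term that causes the elbow in the rate.

### What is new

We give short, complete proofs of the following two theorems.

**Theorem 1 (upper bound).** *Let $Z$ be finite and nonempty, and let $c_z=b_z/a_z^2$. Choose $\alpha,\beta,\gamma\in[2,\infty]$ with $\frac1\alpha+\frac1\beta+\frac1\gamma=\frac12$, and put*
$$R=\|c\|_{\ell^\alpha(Z)}\,\|c\|_{\ell^\beta(Z)}\,\max_{w\in Z}\|b\|_{\ell^\gamma(Z-w)} .$$
*Then for all densities $p,q$ of finite $b$-norm,*
$$E|\hat S_Z-\langle p,q\rangle_a|^2\le
\|p\|_b^2\|q\|_b^2\sup_{z\notin Z}\frac{b_z^4}{a_z^4}
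+\frac{\|p\|_2\|q\|_2}{n^2}\sum_{z\in Z}a_z^{-4}
+\frac{\|p\|_b\|q\|_b^2+\|p\|_b^2\|q\|_b}{n}\,R .$$

As in SSP, the lower bound also covers other uniformly bounded bases.

**Theorem 2 (lower bound).** *Let $Z$ be a set of $N\ge1$ nonzero indices, and put $A=\sum_Za_z^{-2}$ and $B=\sum_Zb_z^{-2}$. Assume one of the following:*

- *$(\psi_z)$ is the Fourier basis, $Z=-Z$ and $U=\sqrt2$;*
- *$(\psi_z)$ is a real orthonormal basis on any probability space, with $\psi_0=1$ and $|\psi_z|\le U$.*

*Then for every $n\geq1$,*
$$\sqrt{M_n^\circ}\ \ge\ \frac{A}{3\max\{B/\rho^2,\ U^2N^2,\ n\sqrt N\}} .$$
*Moreover, $M_n^\circ\gtrsim1/n$.*

Sections 2 and 3 contain the whole proof. They invoke nothing beyond Parseval's identity and Hölder's inequality.

- The upper bound starts from the exact variance. This removes Efron–Stein and leaves one double sum to estimate, with no boundedness assumption on the densities.
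- The lower bound works directly with the mean of the estimator. This removes the testing problem, the total variation bound and the likelihood expansion. One lemma gives both smoothness regimes and the $1/n$ term.

Section 4 reads off the SSP statements. As printed they need three small corrections, and we show why each is needed. Section 5 is a supplement that proves a new lower bound for rough classes and works out the explicit rates.

The individual devices are classical, and we prove each where it is used. The variance formula is Hoeffding's [7]. The three-factor Hölder step is the textbook proof of Young's inequality [9]. Lemma 3 combines Ingster's second-moment identity [8] with the Cauchy–Schwarz argument of Chapman and Robbins [4], Brown and Low [2], and Cai and Low [3]. The random-sign prior is that of SSP, made real-valued by using Hartley's basis [6].

## 2. Proof of the upper bound

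**Bias.** By independence, $E\hat S_Z=\sum_Za_z^{-2}p_z\overline{q_z}$. By Cauchy–Schwarz, the omitted terms have total modulus at most $\|p\|_b\|q\|_b\sup_{z\notin Z}b_z^2/a_z^2$. This gives the first term.

**Variance.** Put $K=\sum_Za_z^{-2}\psi_z$, so that $\hat S_Z=n^{-2}\sum_{i,j}K(Y_j-X_i)$. Two summands are independent unless they share $i$ or $j$. Hence, with $W=K(Y_1-X_1)$,
$$\operatorname{Var}\hat S_Z=\frac{\operatorname{Var}W}{n^2}+\frac{n-1}{n^2}\Big(\operatorname{Var}E[W|X_1]+\operatorname{Var}E[W|Y_1]\Big).$$
The density of $Y_1-X_1$ at $y$ is $\int p(x)q(x+y)\,dx\le\|p\|_2\|q\|_2$. Therefore $E|W|^2\le\|p\|_2\|q\|_2\sum_Za_z^{-4}$, which gives the second term.

For $z,w\in Z$, put $g_z=|q_z|/a_z^2$ and $H_{zw}=|p_{z-w}|=H_{wz}$. Since $E[W|X_1]=\sum_Za_z^{-2}\,\overline{q_z\psi_z(X_1)}$,
$$E\big|E[W|X_1]\big|^2\le\sum_{z,w\in Z}g_zg_wH_{zw}.$$
Define $u,v,r\in[1,2]$ by $\frac1u=\frac12+\frac1\alpha$, $\frac1v=\frac12+\frac1\beta$ and $\frac1r=\frac12+\frac1\gamma$. Then
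$$g_zg_wH_{zw}=(g_z^ug_w^v)^{1-1/r}\,(g_z^uH_{zw}^r)^{1-1/v}\,(g_w^vH_{zw}^r)^{1-1/u},$$
and the three outer exponents sum to $1$. (A factor with exponent $0$ is omitted.) Hölder's inequality gives
$$\sum_{z,w\in Z}g_zg_wH_{zw}\le\|g\|_u\,\|g\|_v\,\max_{w\in Z}\|H_{\cdot w}\|_r\le\|q\|_b^2\,\|p\|_b\,R . \tag{2}$$
The last step is Hölder again, applied to $g_z=(|q_z|/b_z)\,c_z$ and $|p_z|=(|p_z|/b_z)\,b_z$. Exchanging $p$ and $q$ bounds $\operatorname{Var}E[W|Y_1]$, and together these give the third term. ∎

## 3. Proof of the lower bound

Write $E_p$ for expectation over a sample from $p$, and $\mathbb E$ for expectation over a random perturbation.

**Lemma 3.** *Let $p\in\mathcal E$ satisfy $\inf p>0$. Let $h$ be drawn at random from a finite set of functions with $p+h\in\mathcal E$, and let $h'$ be an independent copy. If $\mathbb E\exp\big(n\int hh'/p\big)\le4$, then*
$$3\sqrt{M_n^\circ}\ \ge\ \mathbb E\|p+h\|_a^2-\|p\|_a^2 .$$

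*Proof.* Let $L=\mathbb E\prod_i\big(1+h(X_i)/p(X_i)\big)$. Since $\int h=0$, we have $E_pL=1$ and
$$E_pL^2=\mathbb E\Big(\int\frac{(p+h)(p+h')}{p}\Big)^n=\mathbb E\Big(1+\int\frac{hh'}p\Big)^n\le4 .$$
The last step uses $1+x\le e^x$ and the fact that the quantity in parentheses is nonnegative.

Suppose $T$ has mean squared error at most $\sigma^2$ throughout $\mathcal E$. The number $E_p[LT]=\mathbb E\,E_{p+h}T$ is within $\sigma$ of $\mathbb E\|p+h\|_a^2$. By Cauchy–Schwarz applied to $E_p[L(T-\|p\|_a^2)]$, it is also within $2\sigma$ of $\|p\|_a^2$. ∎

*Proof of Theorem 2.* Let $e_z=\operatorname{Re}\psi_z+\operatorname{Im}\psi_z$. In both cases these functions are real, orthonormal and bounded by $U$, and they have mean zero for $z\ne0$. With independent uniform signs $\tau_z$, put
$$h=\theta\sum_{z\in Z}\tau_ze_z,\qquad \theta^{-2}=\max\{B/\rho^2,\ U^2N^2,\ n\sqrt N\}.$$
Then $|h_z|=\theta$ on $Z$ and $h_z=0$ elsewhere. In the Fourier case this holds because $h_z=\frac\theta2\big((1-i)\tau_z+(1+i)\tau_{-z}\big)$.

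Thus $|h|\le\theta UN\le1$ and $\|h\|_b^2=\theta^2B\le\rho^2$, so $1+h\in\mathcal E$. Also,
$$\mathbb E\exp\Big(n\int hh'\Big)=\mathbb E\exp\Big(n\theta^2\sum_{z\in Z}\tau_z\tau'_z\Big)=\cosh(n\theta^2)^N\le e^{Nn^2\theta^4/2}<4 .$$
Lemma 3 with $p=1$ gives $3\sqrt{M_n^\circ}\ge\theta^2A$, which is the first claim.

For the second, fix a real mean-zero function $f$ with $|f|\le\frac12$, $\|f\|_b\le\rho/2$ and $\|f\|_a>0$. A small multiple of one $e_z$ will do. Take $p=1+f$ and the nonrandom perturbation $h=f/\sqrt n$. Then $p$ and $p+h$ lie in $\mathcal E$, and $n\int h^2/p\le\frac12$. Lemma 3 gives $3\sqrt{M_n^\circ}\ge2\|f\|_a^2/\sqrt n$. ∎

## 4. The SSP statements

### Their lower bound

Take $Z=Z_\zeta\setminus\{0\}$ with $\zeta\ge1$. Then $N\asymp\zeta^D$, $A\asymp A_\zeta$ and $B\le B_\zeta$. For arbitrary weights, Theorem 2 gives
$$M_n^\circ\gtrsim\max\Big\{\frac{A_\zeta^2}{\max\{B_\zeta^2,\ \zeta^{4D},\ \zeta^Dn^2\}},\ \frac1n\Big\}. \tag{3}$$
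The two cases of SSP's Theorem 5 are two choices of $\zeta$.

- If $B_\zeta\gtrsim\zeta^{2D}$ and $B_\zeta^2\asymp\zeta^Dn^2$, then $M_n^\circ\gtrsim\max\{A_\zeta^2/B_\zeta^2,\ 1/n\}$.
- If $B_\zeta=o(\zeta^{2D})$, then $\zeta=n^{2/(3D)}$ gives $M_n^\circ\gtrsim\max\{(A_\zeta/n^{4/3})^2,\ 1/n\}$.

### Their upper bound

SSP's Theorem 3 is the bound of Theorem 1 with the second term doubled, an extra term $2\|p\|_a^2\|q\|_a^2/n$, and $R$ replaced by
$$R_{\rm SSP}=\|c\|_{\ell^4(Z)}\,\|c\|_{\ell^8(Z)}\,\|b\|_{\ell^8(Z)} .$$
Take $(\alpha,\beta,\gamma)=(4,8,8)$. Then $R\le R_{\rm SSP}$ in each of the following cases, so their inequality follows with its printed constants.

- $Z$ is a superlevel set of $b$, such as a ball for radially decreasing weights. No other set of the same size has a larger sum of $b_z^8$.
- $Z=Z_\zeta$ with $\zeta$ an integer, and $b_z$ is a nonincreasing function of each $|z_l|$. Reducing coordinates modulo $2\zeta+1$ maps $Z-w$ bijectively onto $Z$ without increasing any $|z_l|$.

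For $Z=Z_\zeta$ and completely arbitrary $b$, the bound holds with $2^DR_{\rm SSP}$. To see this, split $Z$ into $2^D$ orthant pieces $Z'$, each satisfying $Z'-Z'\subseteq Z$. Split $E[W|X_1]$ accordingly and use Cauchy–Schwarz, which costs a factor $2^D$. Then apply (2) to each piece, with $\|q\|_b^2$ replaced by the part of that sum over $Z'$.

### Their rate formula

Suppose $b$ is bounded, $B_\zeta^2\asymp\zeta^Dn^2$ and $B_\zeta\gtrsim\zeta^{2D}$. SSP derive (1) under the matching conditions of their Section 8, together with the condition in their Section 5.3 that the $R$ term does not dominate. For $Z=Z_\zeta$, we need only the one-sided forms
$$\sup_{z\notin Z}\frac{b_z^2}{a_z^2}\lesssim\frac{A_\zeta}{B_\zeta},\qquad 
\zeta^D\sum_{z\in Z}a_z^{-4}\lesssim A_\zeta^2,\qquad 
\frac Rn\lesssim\frac{A_\zeta^2}{B_\zeta^2}+\frac1n .$$
Both $\|p\|_b$ and $\|p\|_2$ are bounded on $\mathcal E$. So each term in Theorem 1 is $O(A_\zeta^2/B_\zeta^2+1/n)$, and together with (3) this proves (1).

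The same rates hold for $\|p-q\|_a^2$. For the upper bound, expand the square and split the samples. For the lower bound, take $q=1$ and average the estimator over $Y$.

### Three corrections to the printed statements

1. **The unit ball must be nontrivial.** If the zero frequency is included and $b_0\le1$, the ball contains at most the uniform density, so no lower bound can hold. This is why we require $\rho>0$.

2. **The second case of their Theorem 5 has a misprint.** The statement reads $A_\zeta^2/n^{4/3}$, whereas the last display of their proof has $(A_\zeta/n^{4/3})^2$, as above. Take $a_z=1$ and $b_z=\max(1,|z|)^{-t}$ with $0<t<D/2$. The printed version would rule out consistent estimation, contradicting Corollary 5(i) below.

3. **For unrestricted $Z$ and $b$, their Theorem 3 must involve $b$ on differences of frequencies.** Take $D=1$, $Z=\{\pm1\}$, $p=1$, $q=1+\cos2\pi x$, and $a_z=b_z=1$ for $z\ne0$. Then $E[\hat S_Z|X]=\frac1n\sum_i\cos2\pi X_i$, so the risk is at least $1/(2n)$. If the zero frequency is omitted, or in the limit $a_0=b_0\to\infty$, the printed bound is $O(n^{-2})$. The maximum over translates in $R$ repairs this for all $Z$ and $b$.

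SSP also allow frequencies to be omitted from the sums, which amounts to giving them infinite weight. The proof of Theorem 2 is unchanged, provided $a_z<\infty$ for some $z\ne0$. The proof of Theorem 1 likewise allows $a_z=\infty$. The third example shows why it needs $b$ to be finite on $Z-Z$.

## 5. Supplement: rough classes and explicit rates

The term $U^2N^2$ in Theorem 2 keeps the perturbed density nonnegative. It is the source of SSP's condition $B_\zeta\gtrsim\zeta^{2D}$, which excludes logarithmic weights and Sobolev smoothness below $D/2$.

In the Fourier case we can avoid this term by using random signed bumps, as in [1], with the bumps taken to be Fejér kernels. The functional need not be constant under this prior, but Lemma 3 uses only its mean.

**Proposition 4.** *For the Fourier basis and an integer $k\ge1$, let $m=(2k)^D$ and $b_*=\min_{0<\|z\|_\infty<2k}b_z$. Then*
$$\sqrt{M_n^\circ}\ge\frac{\min\{1,\ \rho^2b_*^2,\ \sqrt m/n\}}{12\cdot4^D\,m}\sum_{0<\|z\|_\infty\le k}a_z^{-2}.$$

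*Proof.* The Fejér kernel
$$F(x)=\frac1m\Big|\sum_{z\in\{0,\dots,2k-1\}^D}\psi_z(x)\Big|^2$$
has coefficients $F_z=\prod_l\big(1-\frac{|z_l|}{2k}\big)_+$. Let $x_1,\dots,x_m$ be the regular grid of mesh $1/(2k)$, and put $u_j=F(\cdot-x_j)/m$. Then $u_j\ge0$ and $\int u_j=1/m$. Also $\sum_ju_j=1$, because every nonconstant character occurring in $F$ sums to zero over the grid.

With independent uniform signs $\tau_j$, put
$$h=\varepsilon\sum_j\tau_j\Big(u_j-\frac1m\Big),\qquad 4\varepsilon^2=\min\{1,\ \rho^2b_*^2,\ \sqrt m/n\}.$$
Then $\int h=0$, $|h|\le2\varepsilon\le1$ and $\|h\|_b\le\|h\|_2/b_*\le\rho$. So $1+h\in\mathcal E$.

Next, $\int hh'=\varepsilon\sum_j\tau_j\int u_jh'$ and $|\int u_jh'|\le2\varepsilon/m$. Averaging over $\tau$ first gives
$$\mathbb E\exp\Big(n\int hh'\Big)\le\cosh(2n\varepsilon^2/m)^m\le e^{2n^2\varepsilon^4/m}<4 .$$
Finally, $\mathbb E|h_z|^2=\varepsilon^2F_z^2/m\ge4^{-D}\varepsilon^2/m$ for $0<\|z\|_\infty\le k$. Apply Lemma 3 with $p=1$. ∎

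**Corollary 5.** *Let $t>s\ge0$, $a_z=\omega_z^{-s}$, $b_z=\omega_z^{-t}$ and $n\ge2$.*

*(i) If $\omega_z=\max(1,|z|)$, then $M_n\asymp\max\{n^{-1},\,n^{-8(t-s)/(4t+D)}\}$.*

*(ii) If $\omega_z=\log(e+|z|)$, then $M_n\asymp(\log n)^{-4(t-s)}$.*

*(iii) If $\omega_z=e^{\|z\|_1}$, then $M_n$ has order $\max\{n^{-1},\,n^{-2(t-s)/t}\}$ up to a power of $\log n$. If $\omega_z=e^{|z|^2}$, the same holds up to a factor $n^{o(1)}$.*

SSP's lower bound gives (i) under the restriction $t\ge D/2$. For (ii), they state that only the upper bound is known.

*Proof.* (i) Take an integer $\zeta\asymp n^{2/(4t+D)}$. Proposition 4 with $k=\zeta$ gives $M_n\gtrsim\zeta^{4(s-t)}$, and Theorem 2 gives $M_n\gtrsim1/n$.

With $Z=Z_\zeta$, the first two terms of Theorem 1 are $O(\zeta^{4(s-t)})$. If $t<2s+D/4$, the exponents $(4,4,\infty)$ give
$$R\lesssim\zeta^{4s-2t+D/2}\asymp n\zeta^{4(s-t)}.$$
Otherwise $b_z\le c_z\le\omega_z^{-D/4}$, and the exponents $(6,6,6)$ give $R\lesssim1$.

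(ii) For the lower bound, take $k=\lceil n^{2/D}\rceil$ in Proposition 4. The minimum has order $(\log n)^{-2t}$ and the sum has order $m(\log n)^{2s}$.

For the upper bound, take $Z=Z_\zeta$ with $\zeta=\lceil n^{1/D}\rceil$, and exponents $(4,4,\infty)$. The first term is $O((\log n)^{4(s-t)})$, and the others are at most $n^{-1/2+o(1)}$.

(iii) Take $Z=\{z:b_z^2\ge1/n\}$, which has $O((\log n)^D)$ elements. The first two terms of Theorem 1 are $O(|Z|\,n^{2s/t-2})$. The exponents $(\infty,\infty,2)$ give $R\lesssim\max\{1,n^{2s/t-1}\}$.

For the lower bound, let $z=(k,0,\dots,0)$, where $k$ is the least positive integer with $b_z^{-2}\ge n$. Theorem 2 with $Z=\{\pm z\}$ gives $M_n\gtrsim\max\{1/n,\ b_z^{4(t-s)/t}\}$. Here $b_z^{-2}\asymp n$ in the exponential case, and $b_z^{-2}=n^{1+o(1)}$ in the Gaussian case. ∎

SSP's Table 1 states the Gaussian rate up to logarithms, but the factor $n^{o(1)}$ cannot in general be improved that far. Take $D=1$, $s<t<2s$, $n=\lceil e^{2t(k+1/2)^2}\rceil$ and $Z=Z_k$. Theorem 1 with exponents $(\infty,\infty,2)$ gives $M_n\lesssim n^{-2(t-s)/t}e^{-\delta k}$ for some $\delta>0$, and $k\asymp\sqrt{\log n}$.
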